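\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uU}{\underline{U}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\on}{^{\otimes n}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Matching Error Exponent Bounds at Positive Rates\\ for the Bee-Identification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bee-identification problem, $2^{nR}$ barcodes of length $n$ are shuffled and sent over a binary symmetric channel with crossover probability $p$, and the decoder must undo the shuffle. We show that, for all $R$ and $p$, the optimal error exponent is determined by the minimum of a pair energy over binary codes. We then improve both the lower and the upper bound on the exponent. The new bounds are a single expression, evaluated at the Gilbert--Varshamov (GV) distance and at the distance given by Delsarte's linear program. For every $p\ge 0.127$ they meet on an interval of positive rates, and the capacity equals $\frac12[1-\log_2(1+4p(1-p))]$, with a strong converse. The other rates are not settled. We prove that our lower bound is exact for all $R$ and $p$ if and only if the GV bound is asymptotically tight for binary codes.
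\end{abstract}

\section{Introduction}
Suppose that each of $m$ bees in a hive carries its own barcode, and that a photograph is used to find out which bee is where~\cite{Gernat}. The photograph returns every barcode, but in no particular order and with some bits misread. Tandon, Tan and Varshney~\cite{TTV} modeled this as a coding problem and gave bounds on its error exponent that meet as the rate tends to zero. At positive rates their bounds leave a gap, and they do not determine the largest rate at which identification is possible. This paper narrows the gap for every channel, and closes it for a range of channels and rates.

\subsection{Related Work}
The lower bounds in~\cite{TTV} use a random code ensemble (RCE) and typical random codes (TRC). Tamir and Merhav~\cite{TM} treated more general channels. For joint decoding, their expurgated bound agrees with the TRC bound where the latter applies, and extends it to larger rates. We know of no improvement on the upper bound of~\cite{TTV}. The variant with absentee bees was solved in~\cite{Absent}. There, unlike here, decoding each barcode separately is optimal.

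Shahi, Tuninetti and Devroye~\cite{Shahi} studied the matching of i.i.d.\ sequences to their distributions. Their criterion for vanishing error is a sum of squared Bhattacharyya coefficients, and our energy is the same kind of sum. Cullina, Mittal and Kiyavash~\cite{CMK} found the threshold for aligning two random databases. In our notation it is the rate $R_1(p)/2$ defined below, so the achievability of smaller rates is due to them. Their converse concerns a random codebook, whereas ours covers every codebook.

Litsyn~\cite{Litsyn} bounded the distance distribution of an arbitrary code using the polynomials of McEliece, Rodemich, Rumsey and Welch (MRRW)~\cite{MRRW}. Barg and McGregor~\cite{BM} used this to show that the random coding exponent can be exact below the critical rate, and our matching result has the same origin. The MRRW bounds on minimum distance were recently improved in~\cite{OpenAI} and~\cite{AG}, and Salmon~\cite{Salmon} found the exact rate of Delsarte's linear program. Our converse needs these improvements for the energy of a code, and we prove that extension here.

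\subsection{Bee-Identification Problem Formulation}
A codebook $C$ is a binary matrix with $n$ columns and rows $c_1,\dots,c_m$, not necessarily distinct. Write $d_{ij}=\dH(c_i,c_j)$ for the Hamming distance. The channel flips each entry independently with probability $p\in(0,\frac12)$, turning $c_i$ into $y_i$. It outputs $y_i$ in position $\pi(i)$, where $\pi$ is a uniformly random permutation. The decoder knows $C$ and must output $\pi$. Let $D(C)$ be the error probability of the best decoder, which is the maximum likelihood (ML) decoder. Let $\uD(n,m)$ be the minimum of $D(C)$ over all $m\times n$ codebooks.

\subsection{Bee-Identification Error Exponent}
For $0<R<1$, the exponent of~\cite{TTV} is
\[
E(R,p)=\liminf_{n\to\infty}-\frac1n\log \uD(n,\lceil 2^{nR}\rceil).
\]
The \emph{capacity} is the supremum of the rates $R$ with $\uD(n,\lceil2^{nR}\rceil)\to0$. Logarithms are to base 2, $H$ is the Shannon (or binary) entropy, and $|x|^+=\max\{0,x\}$. The GV distance $\delta_\GV(R)\in[0,\frac12]$ solves $H(\delta)=1-R$. Put
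\[
w=4p(1-p),\qquad \alpha_p=-\tfrac12\log w,\qquad \hat\delta_p=\frac{w}{1+w},\qquad R_1(p)=1-\log(1+w).
\]
The convex function $1-H(x)+2\alpha_px$ has its minimum $R_1(p)$ at $x=\hat\delta_p$. Hence
\begin{equation}\label{eq:Phi}
\Phi_p(\delta)\triangleq\min_{\delta\le x\le1}\{1-H(x)+2\alpha_px\}=
\begin{cases}R_1(p),&\delta\le\hat\delta_p,\\ 1-H(\delta)+2\alpha_p\delta,&\delta\ge\hat\delta_p.\end{cases}
\end{equation}
The function $\Phi_p$ is continuous, and it is strictly increasing for $\delta\ge\hat\delta_p$.

\subsection{Our Contributions}
Let $\cJ(\delta)$ be the rate of the Delsarte bound and $\delta_\Del(R)$ its inverse, as defined in Sec.~\ref{sec:test}. Our main result is that, for all $R$ and $p$,
\begin{equation}\label{eq:main}
\big|\Phi_p(\delta_\GV(R))-2R\big|^+\;\le\; E(R,p)\;\le\;\big|\Phi_p(\delta_\Del(R))-2R\big|^+ .
\end{equation}
In more detail, we provide the following.
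\begin{itemize}
\item An exact expression for $E(R,p)$ in terms of a minimum energy (Sec.~\ref{sec:energy}).
\item The lower bound in \eqref{eq:main}, which strictly improves the TRC bound (Sec.~\ref{sec:lower}).
\item The upper bound in \eqref{eq:main}, with a strong converse (Sec.~\ref{sec:upper}).
\item The identity $E(R,p)=|R_1(p)-2R|^+$ for $R\ge\cJ(\hat\delta_p)$, and the capacity for $p\ge0.127$ (Sec.~\ref{sec:exact}).
\item A proof that any formula for $E(R,p)$ valid for all $R$ and $p$ would determine the asymptotic rate--distance tradeoff of binary codes (Sec.~\ref{sec:GV}).
\end{itemize}

\section{Joint Decoding for an Arbitrary Codebook}\label{sec:energy}
In this section we reduce the problem to a question about distances. Define the \emph{energy} of a codebook, its minimum over $m\times n$ codebooks, and the corresponding exponent:
\[
U(C)=\sum_{i\ne j}w^{d_{ij}},\qquad \uU(n,m)=\min_C U(C),\qquad
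E_U(R,p)=\liminf_{n\to\infty}-\frac1n\log\uU(n,\lceil2^{nR}\rceil).
\]
The sum is over ordered pairs. The likelihood comparisons below do not depend on $\pi$, so we take $\pi$ to be the identity.

\subsection{Upper Bound from Cycles}
If ML decoding fails, some permutation other than the identity is at least as likely as the identity. The log-likelihood ratio is additive over disjoint cycles, so some single cycle $(i_1\,\cdots\,i_k)$ with $k\ge2$ has the same property. By the Bhattacharyya bound, a given cycle has this property with probability at most $\Gamma_{i_1i_2}\cdots\Gamma_{i_ki_1}$. Here $\Gamma_{ij}=w^{d_{ij}/2}$ for $i\ne j$, and $\Gamma_{ii}=0$.

Each $k$-cycle occurs $k$ times in the expansion of $\tr\Gamma^k$. Since $\Gamma$ is symmetric, $\tr\Gamma^k\le(\tr\Gamma^2)^{k/2}=U(C)^{k/2}$. Thus $D(C)\le\sum_{k\ge2}U(C)^{k/2}/k$, which is at most $U(C)$ when $U(C)\le\frac14$. In all cases,
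\begin{equation}\label{eq:DU}
D(C)\le 4U(C).
\end{equation}

\subsection{Lower Bound from Transpositions}
The argument in~\cite{TTV} uses only disjoint transpositions. The next proposition uses overlapping ones too, with weights that stop any one barcode from dominating.

\begin{proposition}\label{prop:lower}
For all $n$ and all $m\ge2$,
\[
\uD(n,m)\ge\min\Big\{\frac1{28},\ \frac{p}{14(n+1)^2}\,\uU(n,\lceil m/2\rceil)\Big\}.
\]
\end{proposition}
\begin{IEEEproof}
Fix $C$. Let $\mathcal E$ be the event that some other permutation is at least as likely as the true one. Given the output, let $q_{\max}$ be the largest posterior probability. If it is attained only once, then $\mathcal E$ has conditional probability $1-q_{\max}$. Otherwise $1-q_{\max}\ge\frac12$. Hence $D(C)\ge\frac12\Pr\{\mathcal E\}$.

Let $F_{ij}$ be the event $\dH(y_i,c_j)\le\dH(y_i,c_i)$, which depends only on the noise in row $i$. With $d=d_{ij}$, its probability $s_{ij}=s_{ji}$ satisfies
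\begin{equation}\label{eq:s}
s_{ij}\ge\binom{d}{\lceil d/2\rceil}p^{\lceil d/2\rceil}(1-p)^{\lfloor d/2\rfloor}\ge\frac{\sqrt p}{n+1}\,w^{d/2}.
\end{equation}
The event $T_{ij}=F_{ij}\cap F_{ji}$ implies $\mathcal E$ and has probability $s_{ij}^2$. These events are independent for disjoint pairs. For distinct $i,j,k$,
\[
\Pr\{T_{ij}\cap T_{ik}\}\le\min\{s_{ij},s_{ik}\}\,s_{ij}s_{ik}\le(s_{ij}s_{ik})^{3/2}.
\]
Choose weights $a_{ij}=a_{ji}\in[0,1]$ to maximize $\mu=\sum_{i<j}a_{ij}s_{ij}^2$, subject to
\[
e_i\triangleq\sum_{j\ne i}a_{ij}s_{ij}^2\le\frac1m\quad\text{for every }i.
\]
Then $\mu=\frac12\sum_ie_i\le\frac12$. By H\"older's inequality, $\big(\sum_{j\ne i}a_{ij}s_{ij}^{3/2}\big)^2\le m^{1/2}e_i^{3/2}\le e_i$. So the variable $X=\sum_{i<j}a_{ij}\mathbf 1_{T_{ij}}$ has mean $\mu$ and
\[
\mathbb E[X^2]\le\mu+\mu^2+\sum_ie_i\le\tfrac72\mu .
\]
By Cauchy--Schwarz, $\Pr\{X>0\}\ge2\mu/7$. Therefore $D(C)\ge\mu/7$.

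If $e_i=1/m$ for at least $m/2$ indices, then $\mu\ge\frac14$. Otherwise $e_i<1/m$ on a set of at least $\lceil m/2\rceil$ indices, and maximality forces $a_{ij}=1$ for all pairs in this set. Then \eqref{eq:s} gives $\mu\ge\frac{p}{2(n+1)^2}\uU(n,\lceil m/2\rceil)$.
\end{IEEEproof}

\subsection{Combining the Two Bounds}
\begin{theorem}\label{thm:energy}
For all $R$ and $p$, we have $E(R,p)=|E_U(R,p)|^+$.
\end{theorem}
\begin{IEEEproof}
The inequality ``$\ge$'' follows from \eqref{eq:DU}. For the reverse, put $t=\lceil1/R\rceil$ and $m=\lceil2^{nR}\rceil$, so that $\lceil m/2\rceil\ge\lceil2^{(n-t)R}\rceil$. Deleting rows cannot increase the energy, and deleting $t$ columns multiplies it by at most $w^{-t}$. Hence $\uU(n,\lceil m/2\rceil)\ge w^t\,\uU(n-t,\lceil2^{(n-t)R}\rceil)$. Now apply Prop.~\ref{prop:lower}.
\end{IEEEproof}

\section{Expurgated Codes}\label{sec:lower}
The TRC bound comes from codebooks of relative distance $\delta_\GV(2R)$. In this section we reach $\delta_\GV(R)$ by removing individual rows, as in Gallager's expurgation~\cite{Gallager}. By \eqref{eq:DU}, we only have to control pairs of rows.

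Fix $0<\delta<\delta_\GV(R)$, let $m=\lceil2^{nR}\rceil$, and draw $2m$ independent uniform rows. Call a row bad if another row lies within distance $\delta n$ of it. A given row is bad with probability at most $2m\,2^{-n(1-H(\delta))}$, which tends to zero. Also
\[
\mathbb E\Big[\sum_{i\ne j:\ d_{ij}>\delta n}w^{d_{ij}}\Big]\le4m^2\sum_{d>\delta n}\binom nd2^{-n}w^d\le4m^2(n+1)2^{-n\Phi_p(\delta)}.
\]
By Markov's inequality, for large $n$ some outcome has at most $m$ bad rows and a sum at most twice this bound. Keeping $m$ rows that are not bad gives
\begin{equation}\label{eq:exp}
\uU(n,m)\le8m^2(n+1)2^{-n\Phi_p(\delta)}.
\end{equation}

\begin{theorem}\label{thm:lower}
We have $E(R,p)\ge|\Phi_p(\delta_\GV(R))-2R|^+$. Explicitly,
\[
E(R,p)\ge\begin{cases}|2\alpha_p\delta_\GV(R)-R|^+,&R\le1-H(\hat\delta_p),\\ |R_1(p)-2R|^+,&R\ge1-H(\hat\delta_p).\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
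Combine \eqref{eq:DU} and \eqref{eq:exp}, let $\delta\uparrow\delta_\GV(R)$, and use \eqref{eq:Phi}.
\end{IEEEproof}

The RCE bound~\cite[Thm.~2]{TTV} is $\min\{R_1(p)-2R,\,2R_0(p)-3R\}$, where $R_0(p)=1-\log(1+\sqrt w)$. The TRC bound~\cite[Thm.~4]{TTV} is $2\alpha_p\delta_\GV(2R)$, on an interval contained in $R<\frac12(1-H(\hat\delta_p))$.

\begin{proposition}
The bound of Thm.~\ref{thm:lower} is never smaller than the RCE bound. It is strictly larger than $2\alpha_p\delta_\GV(2R)$ for $0<R\le\frac12(1-H(\hat\delta_p))$.
\end{proposition}
\begin{IEEEproof}
The first claim holds because $\Phi_p\ge R_1(p)$. In the stated range, $\hat\delta_p\le\delta_\GV(2R)<\delta_\GV(R)$. Therefore $2\alpha_p\delta_\GV(2R)=\Phi_p(\delta_\GV(2R))-2R<\Phi_p(\delta_\GV(R))-2R$.
\end{IEEEproof}

\section{Upper Bound on the Bee-Identification Exponent}\label{sec:upper}
In this section we bound the energy of every codebook from below. This gives the upper bound in \eqref{eq:main} (Thm.~\ref{thm:upper}), a strong converse (Thm.~\ref{thm:strong}), and the exact results (Cors.~\ref{cor:exact} and~\ref{cor:cap}).

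\subsection{Test Channels and the Delsarte Rate}\label{sec:test}
A \emph{state} is a positive semidefinite matrix of trace one, and $S$ denotes von Neumann entropy. We write $\|\cdot\|_2$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. Given a Hermitian unitary $V$ on $\mathbb C^q$, put $N_\pm=\frac12(N\pm VNV)$. Call $N$ \emph{even} if $N=N_+$ and \emph{odd} if $N=N_-$.

A \emph{test channel} is a pair $(\sigma,V)$, where $\sigma$ is a state and $\tau=\sigma_+$ is invertible. Define
\[
\chi(\sigma)=S(\tau)-S(\sigma),\qquad\theta(\sigma)=\|\tau^{-1/4}\sigma_-\tau^{-1/4}\|_2^2 .
\]
For the classical--quantum channel with outputs $\sigma$ and $V\sigma V$, the Holevo information is $\chi(\sigma)$, and the pretty good measurement errs with probability $\frac12(1-\theta(\sigma))$. For $0<\delta<\frac12$ put
\[
\cJ(\delta)=\inf\{\chi(\sigma):\theta(\sigma)>1-2\delta\},\qquad\delta_\Del(R)=\inf\{\delta:\cJ(\delta)<R\},
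\]
where the first infimum is over test channels of all finite dimensions.

Alrabiah and Guruswami~\cite[Thm.~1]{AG} proved that $\cJ(\delta)$ bounds the asymptotic rate of binary codes of relative distance $\delta$. (Their channels can be put in our form, with the same two parameters, by taking $\sigma=\frac12(\sigma_0\oplus\sigma_1)$ and letting $V$ swap the blocks.) In particular, $\cJ(\delta)\ge1-H(\delta)$. Rank-one $2\times2$ states give the first MRRW bound, $\cJ(\delta)\le H(\frac12-\sqrt{\delta(1-\delta)})$. Writing $\delta_\LP$ for the inverse of that bound, as in~\cite{TTV}, we have
\begin{equation}\label{eq:order}
\delta_\GV(R)\le\delta_\Del(R)\le\delta_\LP(R)<\tfrac12 .
\end{equation}
For $0<u<1$, the test channel $(u\sigma\oplus(1-u),\,V\oplus1)$ has parameters $u\chi(\sigma)$ and $u\theta(\sigma)$. Hence
\begin{equation}\label{eq:scale}
\cJ(\delta)/(1-2\delta)\ \text{ is nonincreasing in }\delta,
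\end{equation}
and $\cJ$ is strictly decreasing.

Salmon~\cite[Thm.~1.1 and Rem.~1.2]{Salmon} showed that $\cJ$ is exactly the asymptotic rate of Delsarte's linear program, and gave it in closed form. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\kappa\in(0,1)$, and let $\mathbf K'$ be the complementary integral of the first kind. Then
\[
\cJ(\delta_\pm)=\frac12\pm\frac1{\ln2}\Big(\frac{\ln\kappa}4+\frac{(1-\kappa^2)\mathbf K\mathbf K'}{2\pi}\Big),\qquad
\delta_+=\frac12-\frac{\mathbf E}\pi,\qquad\delta_-=\frac12-\frac{\mathbf E-(1-\kappa^2)\mathbf K}{\pi\kappa}.
\]
We use this only to name and evaluate $\cJ$. The proofs rely on the definition by test channels.

\subsection{Bounding the Energy}
We will apply the following proposition.

\begin{proposition}\label{prop:kernel}
Let $0<\delta<\frac12$ and $R>\cJ(\delta)$. For all large $n$ there is a function $k:\{0,\dots,n\}\to[0,\infty)$ with the following properties.
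\begin{enumerate}
\item[(a)] $k(0)=o(2^{nR})$.
\item[(b)] Every codebook with $m$ rows satisfies, with the terms $i=j$ included,
\[
\sum_{i,j}k(d_{ij})\ge m^2,\qquad\sum_{i,j}d_{ij}\,k(d_{ij})\le(\delta+o(1))\,n\sum_{i,j}k(d_{ij}).
\]
\item[(c)] For all $t\in[0,1]$, $\ 2^{-n}\sum_d\binom ndk(d)\,t^d\le2^{o(n)}(1-\delta+\delta t)^n$.
\end{enumerate}
The $o(\cdot)$ terms do not depend on the codebook or on $t$.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Properties (a) and (b) suffice to bound the minimum distance. Functions of this kind arise from the moving-subspace method of~\cite{OpenAI} and its development in~\cite{Salmon}, and our construction is a variant of that method. The new ingredient is (c), which lets us compare $k(d)$ with $w^d$.

Fix $\delta\in[\hat\delta_p,\frac12)$, $R>\cJ(\delta)$ and $0<\eta\le\frac12-\delta$, and take any codebook with $m\ge2^{nR}$ rows. By (b) and Markov's inequality, the pairs with $d_{ij}\le(\delta+\eta)n$ carry at least a fraction $\frac{\eta}{\delta+\eta}-o(1)\ge2\eta-o(1)$ of $\sum_{i,j}k(d_{ij})$. By (a), the terms $i=j$ contribute $o(m^2)$. So, for large $n$,
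\begin{equation}\label{eq:near}
\sum_{i\ne j:\ d_{ij}\le(\delta+\eta)n}k(d_{ij})\ge\eta m^2 .
\end{equation}
Write $x=d/n$. We keep a single term of the sum in (c) and use $\binom nd\ge2^{nH(x)}/(n+1)$.

\subsubsection{The case $x\le\delta$}
Taking $t=\frac{x(1-\delta)}{\delta(1-x)}$ gives $k(d)\le2^{n+o(n)}\delta^d(1-\delta)^{n-d}$. Since $\delta/(1-\delta)\ge w$, this bound divided by $w^d$ is nondecreasing in $d$. Evaluating it at $d=\delta n$ gives $k(d)w^{-d}\le2^{n(\Phi_p(\delta)+o(1))}$.

\subsubsection{The case $\delta<x\le\delta+\eta$}
Taking $t=1$ gives $k(d)\le2^{n(1-H(x)+o(1))}$. Since $H(x)\ge H(\delta)$, we get $k(d)w^{-d}\le2^{n(\Phi_p(\delta)+2\alpha_p\eta+o(1))}$.

Insert both estimates into \eqref{eq:near}. As $\eta$ can be arbitrarily small,
\begin{equation}\label{eq:Ulow}
\uU(n,\lceil2^{nR}\rceil)\ge2^{-n(\Phi_p(\delta)-2R+o(1))}\qquad\text{whenever }\hat\delta_p\le\delta<\tfrac12\text{ and }R>\cJ(\delta).
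\end{equation}
Estimates of this type with the MRRW bounds in place of $\cJ$ appear in~\cite{Litsyn,BM}.

\begin{theorem}\label{thm:upper}
We have $E(R,p)\le|\Phi_p(\delta_\Del(R))-2R|^+$.
\end{theorem}
\begin{IEEEproof}
Let $\delta\downarrow\max\{\hat\delta_p,\delta_\Del(R)\}$ in \eqref{eq:Ulow}, and apply Thm.~\ref{thm:energy}.
\end{IEEEproof}

This is strictly smaller than the bound $|2\alpha_p\delta_\LP(R)-R|^+$ of~\cite[Thm.~5]{TTV} whenever the latter is positive. Indeed, \eqref{eq:order} and $\delta_\LP(R)>\delta_\GV(R)$ give
\[
\Phi_p(\delta_\Del(R))\le1-H(\delta_\LP(R))+2\alpha_p\delta_\LP(R)<R+2\alpha_p\delta_\LP(R).
\]

\begin{theorem}\label{thm:strong}
If $2R>\Phi_p(\delta_\Del(R))$, then there is $c>0$ such that $1-\uD(n,m)\le\exp(-2^{cn})$ for all large $n$ and all $m\ge2^{nR}$.
\end{theorem}
\begin{IEEEproof}
Choose $\delta<\frac12$ with $\delta>\max\{\hat\delta_p,\delta_\Del(R)\}$ and $\Phi_p(\delta)<2R$. Then choose $R'<R$ larger than both $\cJ(\delta)$ and $\Phi_p(\delta)/2$, and put $m'=2\lceil2^{nR'}\rceil$. By \eqref{eq:Ulow} and Prop.~\ref{prop:lower}, $\uD(n,m')\ge\frac1{28}$ for large $n$.

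Split a codebook with $m$ rows into $L=\lfloor m/m'\rfloor$ blocks of $m'$ rows and a remainder. Tell the decoder which block each output came from, which can only help. The blocks are now independent identification problems, so the success probability is at most $(27/28)^L$. Finally, $L$ grows exponentially in $n$.
\end{IEEEproof}

\subsection{Exact Exponent and Capacity}\label{sec:exact}
\begin{corollary}\label{cor:exact}
If $R\ge\cJ(\hat\delta_p)$, then $E(R,p)=|R_1(p)-2R|^+$. In particular, this holds if $R\ge H\big(\frac12-\frac{\sqrt w}{1+w}\big)$.
\end{corollary}
\begin{IEEEproof}
Since $\cJ$ is strictly decreasing, $\delta_\GV(R)\le\delta_\Del(R)\le\hat\delta_p$. So $\Phi_p$ equals $R_1(p)$ on both sides of \eqref{eq:main}. The second condition is the first MRRW bound at $\hat\delta_p$.
\end{IEEEproof}

\begin{corollary}\label{cor:cap}
If $\cJ(\hat\delta_p)\le R_1(p)/2$, then the capacity is
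\[
\frac{R_1(p)}2=\frac{1-\log(1+4p(1-p))}2,
\]
and at every larger rate the success probability decays doubly exponentially in $n$. The hypothesis holds, with strict inequality, for all $0.127\le p<\frac12$.
\end{corollary}
\begin{IEEEproof}
For $R<R_1(p)/2$, Thm.~\ref{thm:lower} gives a positive exponent. For $R>R_1(p)/2$ we have $\Phi_p(\delta_\Del(R))=R_1(p)<2R$, and Thm.~\ref{thm:strong} applies.

Put $\theta_p=1-2\hat\delta_p$, which decreases with $p$. Then $R_1(p)=\log(1+\theta_p)$. By \eqref{eq:scale}, $\cJ(\hat\delta_p)/\theta_p$ is nonincreasing in $p$, while $R_1(p)/\theta_p$ is increasing in $p$. So it suffices to check $p=0.127$, where $\theta_p<0.3856$ and $R_1(p)/2>0.2352$. Take
\[
V=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma=\begin{pmatrix}0.959&v\\v&0.041\end{pmatrix},\qquad v^2=0.03825 .
\]
Then $\theta(\sigma)=2v^2/\sqrt{0.959\cdot0.041}>0.3857$. The smaller eigenvalue of $\sigma$ exceeds $0.00107$, so $\chi(\sigma)<H(0.041)-H(0.00107)<0.2348$.
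\end{IEEEproof}

Thus, for $p\ge0.127$, the exponent is known and positive on the nonempty interval $[\cJ(\hat\delta_p),R_1(p)/2)$. As $p\to\frac12$, the MRRW bound gives $\cJ(\hat\delta_p)=O(\theta_p^2\log(1/\theta_p))$, whereas $R_1(p)$ has order $\theta_p$. The interval then covers all but a vanishing fraction of the rates below capacity.

\subsection{The Remaining Rates}\label{sec:GV}
It is natural to ask whether Thm.~\ref{thm:lower} is always exact. Let $d^*(n,R)$ be the largest minimum distance of a codebook with $\lceil2^{nR}\rceil$ rows, and put $\delta_*(R)=\liminf_nd^*(n,R)/n$. Whether $\delta_*=\delta_\GV$ is a long-standing open problem.

\begin{theorem}\label{thm:GV}
For $0<R<1$, we have $\lim_{p\to0}E(R,p)/(2\alpha_p)=\delta_*(R)$. Moreover, Thm.~\ref{thm:lower} holds with equality for all $R$ and $p$ if and only if $\delta_*(R)=\delta_\GV(R)$ for all $0<R<1$.
\end{theorem}
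\begin{IEEEproof}
Let $m=\lceil2^{nR}\rceil$. We first show that
\begin{equation}\label{eq:sand}
2\alpha_p\delta_*(R)-2R\le E_U(R,p)\le\inf_{0<R'\le R}\{R'+2\alpha_p\delta_*(R')\}-2R .
\end{equation}
The left inequality follows from $\uU(n,m)\le m^2w^{d^*(n,R)}$.

For the right one, put $t=\lceil2/R'\rceil$ and $m'=\lceil2^{(n-t)R'}\rceil$, so that $m'\le m/2$ for large $n$. In any codebook with $m$ rows, join two rows if their distance is at most $d=d^*(n-t,R')+t$. Deleting $t$ columns shows that this graph has no independent set of size $m'$. By Tur\'an's theorem, its average degree is at least $m/m'-1\ge m/(2m')$. Hence $\uU(n,m)\ge m^2w^d/(2m')$, which proves \eqref{eq:sand}.

Since $\alpha_p\to\infty$ as $p\to0$, the limit follows from Thm.~\ref{thm:energy} and \eqref{eq:sand} with $R'=R$. If $\delta_*=\delta_\GV$, the substitution $x=\delta_\GV(R')$ shows that the infimum in \eqref{eq:sand} is $\Phi_p(\delta_\GV(R))$, so Thm.~\ref{thm:lower} is exact. Conversely, if Thm.~\ref{thm:lower} is exact, then $E(R,p)/(2\alpha_p)\to\delta_\GV(R)$ as $p\to0$, and so $\delta_*(R)=\delta_\GV(R)$.
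\end{IEEEproof}

\section{A Numerical Example}
Table~\ref{tab} compares \eqref{eq:main} with the best bounds in~\cite{TTV}, using values of $\cJ$ from~\cite[Table~1]{Salmon}. For $p=0.01$, the new lower bound is still positive at $R=0.5$, where the lower bounds of~\cite{TTV} vanish for every $p$. For $p\approx0.1603$ we have $\hat\delta_p=0.35$. The exponent then equals $0.3785-2R$ from $R=0.1575$ up to the capacity $0.1893$, whereas the RCE bound is already zero at $R=0.138$.

\begin{table}[h]
\centering
\caption{Bounds on $E(R,p)$}\label{tab}
\begin{tabular}{cc|cccc}
$p$&$R$&Lower bound in \cite{TTV}&Thm.~\ref{thm:lower}&Thm.~\ref{thm:upper}&Upper bound in \cite{TTV}\\\hline
0.01&0.1575&0.849&1.104&1.381&1.475\\
0.01&0.5&0&0.013&0.163&0.371\\
0.1603&0.16&0&0.059&0.059&0.152
\end{tabular}
\end{table}

\section{Discussion}
We reduced the bee-identification problem to energy minimization and bounded the minimum energy on both sides. This gives the exact exponent for $R\ge\cJ(\hat\delta_p)$ and the capacity for $p\ge0.127$.

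We have not determined the exponent in the range $R<\cJ(\hat\delta_p)$ where the bounds in \eqref{eq:main} differ. The capacity also remains open for $p$ below about $0.126$. By Thm.~\ref{thm:GV}, a complete answer would give the asymptotic rate--distance tradeoff of binary codes. The same theorem shows that neither distance in \eqref{eq:main} can be improved for all $p$ without improving the GV bound or the Delsarte bound. This does not rule out progress at particular values of $p$. For instance, the zero of our lower bound is $R_1(p)/2$ for all $p$ above about $0.05$, and one may ask whether this is the capacity throughout that range.

\appendix[Proof of Prop.~\ref{prop:kernel}]
Put $\theta=1-2\delta$. Fix a test channel on $\mathbb C^q$ whose Holevo information is less than $R$ and whose parameter $\theta(\cdot)$ exceeds $\theta$. Its matrices $V$ and $\tau$ stay fixed throughout.

Let $N^{(l)}$ denote $N$ acting on the $l$th factor of $(\mathbb C^q)\on$. Put $\bar N=\frac1n\sum_lN^{(l)}$, and $V_x=V^{x_1}\otimes\dots\otimes V^{x_n}$ for $x\in\{0,1\}^n$. An operator is \emph{invariant} if it commutes with all permutations of the factors. The invariant operators form an algebra of dimension $J=\binom{n+q^2-1}{n}$, which is polynomial in $n$. The pinching inequality, the gentle measurement lemma, and the integral formula for the symmetric subspace used below can be found in~\cite{Watrous,Hayashi}.

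\subsection{An Extremal Test Channel}
For a state $\xi$, put $\tilde\xi=\tau^{-1/4}\xi\tau^{-1/4}$, $a(\xi)=\|\tilde\xi_+\|_2^2$ and $b(\xi)=\|\tilde\xi_-\|_2^2$. The set of states with $\xi_+=\tau$ and $b(\xi)\ge\theta$ is compact and nonempty. Let $\sigma$ maximize the entropy on this set, and put $s=S(\sigma)$. Then $S(\tau)-s<R$. We claim that
\begin{equation}\label{eq:extremal}
\xi_+=\tau\ \text{ and }\ S(\xi)\ge s\quad\Longrightarrow\quad a(\xi)=1\ \text{ and }\ b(\xi)\le\theta .
\end{equation}
Indeed, $a(\xi)=\tr\tau=1$. If $b(\xi)>\theta$, then $(1-u)\xi+u\tau$ lies in the set for small $u>0$. Its entropy exceeds $s$, by strict concavity and $S(\tau)\ge S(\xi)$. This contradicts the choice of $\sigma$. In particular, $b(\sigma)=\theta$.

\subsection{Two Projections}
\subsubsection{A projection on which even observables concentrate}
Fix a basis of the even Hermitian matrices. For $N$ in this basis, let $Y_N$ be the spectral projection of $\bar N$ onto the eigenvalues farther than $n^{-1/4}$ from $\tr\tau N$. Put $Y=\sum_NY_N$. In a product state $\xi\on$, the observable $\bar N$ is an average of bounded i.i.d.\ variables with mean $\tr\xi N$. So Hoeffding's inequality gives $\tr(\tau\on Y)\le\epsilon_n^2$ for large $n$, where $\epsilon_n=2^{-c\sqrt n}$ and $c>0$.

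Put $\hat Y=\sum_\Lambda\Lambda Y\Lambda$, where $\Lambda$ runs over the at most $(n+1)^q$ eigenprojections of $\tau\on$. The pinching inequality states that $Y\le(n+1)^q\hat Y$. Let $\Pi$ be the spectral projection of $\hat Y$ onto $[0,\epsilon_n]$. It is invariant, and it commutes with $\tau\on$ and with every $V_x$.

Since $\tau\on=2^{-n}\sum_xV_x\sigma\on V_x$ and $\tr(\tau\on\hat Y)=\tr(\tau\on Y)$, Markov's inequality gives
\[
\tr(\sigma\on\Pi)=\tr(\tau\on\Pi)\ge1-\epsilon_n .
\]
Also $\|Y_N\Pi\|^2\le\|\Pi Y\Pi\|\le(n+1)^q\epsilon_n$. This yields the following for basis elements, and then by linearity for every fixed even Hermitian $N$:
\begin{equation}\label{eq:conc}
\|(\bar N-\tr\tau N)\,\Pi\|=o(1).
\end{equation}

\subsubsection{A projection that forces high multiplicity}
Decompose $(\mathbb C^q)\on$ into irreducible representations of the permutation group. Their multiplicities $r_\lambda$ satisfy $\sum_\lambda r_\lambda^2=J$. Let $Z$ project onto the sum of the irreducible components of dimension at least $K=2^{ns-n^{3/4}}$. Then $Z$ is invariant and commutes with every invariant operator, and $I-Z$ has rank at most $JK$. Every nonzero permutation-stable subspace of the range of $Z$ has dimension at least $K$.

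By Chebyshev's inequality, the eigenvalues of $\sigma\on$ above $2^{-ns+n^{2/3}}$ have total mass $o(1)$. Hence
\[
\tr(\sigma\on(I-Z))\le o(1)+JK2^{-ns+n^{2/3}}=o(1).
\]
So $Q=\Pi Z$ is an invariant projection with $\tr(\sigma\on Q)\to1$.

\subsubsection{States that overlap with $Q$}
Call a state $\xi$ \emph{good} if $\tr(\xi\on Q)\ge1/(2J)$. We claim that, uniformly over good states,
\begin{equation}\label{eq:good}
a(\xi)=1+o(1),\qquad b(\xi)\le\theta+o(1).
\end{equation}
For each basis element $N$, the triangle inequality gives
\[
\sqrt{\tr(\xi\on\Pi)}\le\|\Pi Y_N\|+\sqrt{\tr(\xi\on(I-Y_N))}.
\]
If $|\tr(\xi-\tau)N|>2n^{-1/4}$, then by Hoeffding's inequality the right side is $2^{-\Omega(\sqrt n)}$. This is impossible for good $\xi$ and large $n$. Hence $\xi_+=\tau+o(1)$.

Next, each eigenvalue of $\xi\on$ on the range of $Z$ has multiplicity at least $K$, so it is at most $1/K$. For good $\xi$, the eigenvalues that are at most $1/K$ thus have total mass at least $1/(2J)$. Let $\lambda$ be the spectrum of $\xi$. A type $\nu$ contributes eigenvalues $2^{-n(H(\nu)+D(\nu\|\lambda))}$ of total mass at most $2^{-nD(\nu\|\lambda)}$, where $D(\cdot\|\cdot)$ is relative entropy. There are polynomially many types, so some $\nu$ has $D(\nu\|\lambda)=o(1)$ and $H(\nu)\ge s-o(1)$. By Pinsker's inequality and continuity of entropy, $S(\xi)\ge s-o(1)$.

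Thus every limit point of good states, as $n\to\infty$, satisfies the hypothesis of \eqref{eq:extremal}. Compactness gives \eqref{eq:good}.

\subsection{Construction of $k$, and Properties (a) and (b)}
Let $G=\tau^{-1/2}\sigma_-\tau^{-1/2}$. This matrix is Hermitian and odd, and $\tr\sigma G=b(\sigma)=\theta$. By the gentle measurement lemma, $Q\sigma\on Q-\sigma\on\to0$ in trace norm. Hence $\tr(\sigma\on Q\bar GQ)\to\theta$, and the largest eigenvalue $h$ of $Q\bar GQ$ satisfies $h\ge\theta-o(1)>0$.

Let $\rho$ be the projection onto the corresponding eigenspace, divided by its trace. It is an invariant state supported in the range of $Q$, so $\|\rho\|_2^2\le1/K$. Since $Z$ commutes with $\bar G$, we have $\Pi\bar G\rho=h\rho$. Put
\[
T=(\tau^{-1/4})\on,\qquad A=T\rho T,\qquad A_x=V_xAV_x .
\]
As $A$ is invariant and positive semidefinite, $\tr(A_xA_y)$ is nonnegative and depends only on $\dH(x,y)$. Define $k$ by $k(\dH(x,y))=\tr(A_xA_y)$.

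Applying \eqref{eq:conc} to $N=\log\tau$ gives $\|T\Pi\|^4\le2^{n(S(\tau)+o(1))}$. Therefore
\[
k(0)=\|A\|_2^2\le\|T\Pi\|^4/K\le2^{n(S(\tau)-s+o(1))},
\]
which proves (a).

Given a codebook, put $X=\sum_iA_{c_i}$ and $X_l=\sum_i(-1)^{c_{i,l}}A_{c_i}$. Then
\begin{equation}\label{eq:X}
\|X\|_2^2=\sum_{i,j}k(d_{ij}),\qquad\sum_l\|X_l\|_2^2=\sum_{i,j}(n-2d_{ij})\,k(d_{ij}).
\end{equation}
We have $\tr(XT^{-2})=m$ and $\|T^{-2}\|_2=1$. By Cauchy--Schwarz, $\|X\|_2\ge m$, which is the first part of (b).

Let $B=\tau^{-1/4}G\tau^{1/4}$, which is odd. Since $\bar B=T\bar GT^{-1}$, we have $\Pi\bar BA=hA$. Conjugating by $V_{c_i}$ and summing over $i$ gives
\[
nhX=\sum_l\Pi B^{(l)}X_l .
\]
The block row $[\,\Pi B^{(1)}\ \cdots\ \Pi B^{(n)}\,]$ has squared operator norm $n\|\Pi\,\overline{BB^*}\,\Pi\|$. The matrix $BB^*$ is even and Hermitian, and $\tr(\tau BB^*)=\tr(\tau^{1/2}G\tau^{1/2}G)=\theta$. By \eqref{eq:conc}, this squared norm is at most $n(\theta+o(1))$. Hence
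\[
\sum_l\|X_l\|_2^2\ge\frac{nh^2}{\theta+o(1)}\|X\|_2^2\ge n(\theta-o(1))\|X\|_2^2 .
\]
Together with \eqref{eq:X} and $\theta=1-2\delta$, this is the second part of (b).

\subsection{Property (c)}
We first dominate $\rho$ by good product states. This step is a constrained form of the postselection technique of~\cite{CKR}; see also~\cite{LW}.

Let $\Sigma$ project onto the symmetric subspace of $(\mathbb C^q\otimes\mathbb C^q)\on$, which has dimension $J$. Then $\Sigma=J\int(\phi\phi^*)\on\,d\phi$, where $\phi$ is a uniformly random unit vector in $\mathbb C^q\otimes\mathbb C^q$. Let $\xi_\phi$ be the first marginal of $\phi\phi^*$, and put $u_\phi=(Q\otimes I)\phi\on$. Since $Q$ is invariant, $\Sigma'=(Q\otimes I)\Sigma$ is a projection, and
\[
\Sigma'=J\int u_\phi u_\phi^*\,d\phi,\qquad\|u_\phi\|^2=\tr(\xi_\phi\on Q).
\]
The part of this expression where $\xi_\phi$ is not good is supported in the range of $\Sigma'$ and has trace at most $\frac12$. It is therefore at most $\frac12\Sigma'$, and so $\Sigma'\le2J\int_{\rm good}u_\phi u_\phi^*\,d\phi$.

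The matrix $\rho^{1/2}$, read as a vector $v$, is a unit vector in the range of $\Sigma'$ with first marginal $\rho$. Take first marginals in $vv^*\le\Sigma'$. Since $Z$ commutes with $\xi\on$, we have $Q\xi\on Q\le\Pi\xi\on\Pi$. Conjugating by $T$, we obtain
\begin{equation}\label{eq:dom}
0\le A\le2J\int_{\rm good}\Pi\,\tilde\xi_\phi\on\,\Pi\;d\phi .
\end{equation}

For $r\in[0,1]$, let $\mathcal L_r(N)=N_++rN_-=\frac{1+r}2N+\frac{1-r}2VNV$. The map $\mathcal L_r\on$ is a convex combination of conjugations by the $V_x$. It therefore preserves operator order and commutes with compression by $\Pi$. The Frobenius norm is monotone on positive semidefinite matrices, and compression does not increase it. So \eqref{eq:dom} and \eqref{eq:good} give, uniformly in $r$,
\[
\|\mathcal L_r\on(A)\|_2^2\le4J^2\max_{\xi\ \rm good}\big(a(\xi)+r^2b(\xi)\big)^n\le2^{o(n)}(1+r^2\theta)^n .
\]
The map $\mathcal L_r$ is self-adjoint and $\mathcal L_r^2=\mathcal L_{r^2}$. For $r^2=\frac{1-t}{1+t}$, the left side is thus
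\[
\tr\big(A\,\mathcal L_{r^2}\on(A)\big)=(1+t)^{-n}\sum_d\binom ndk(d)\,t^d,
\]
while $1+r^2\theta=2(1-\delta+\delta t)/(1+t)$. This proves (c). \hfill$\blacksquare$

\end{document}
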